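\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\textbf{Smilansky transition for arbitrary\\[.2em] polynomial potentials}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} We consider the operators $-\Delta+V_0-\lambda V$ in any dimension, where $V_0\ge0$ and $V$ are arbitrary real polynomials such that the potential is bounded below by $-C(1+|x|^2)$. For all but finitely many $\lambda>0$ we prove an alternative: either the operator is bounded from below, or its absolutely continuous spectrum is the whole real line. In the first case the absolutely continuous spectrum equals the essential one and is empty or a half-line. Nothing is assumed about the number, dimension, shape or singularities of the potential channels.

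\bigskip

\textbf{Mathematics Subject Classification (2020).} 81Q10, 35J10, 32B20

\bigskip

\textbf{Keywords.} Smilansky model, Schr\"odinger operators, spectral transition, absolutely continuous spectrum, subanalytic geometry

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Smilansky \cite{Sm04} proposed a model of irreversible quantum dynamics with only two degrees of freedom, a particle coupled to an oscillator by the interaction $\lambda y\delta(x)$. Above a critical coupling its Hamiltonian loses semiboundedness and acquires an absolutely continuous spectrum covering $\R$ \cite{So04, NS06}. The new states escape along the `channel' $x=0$, a process which Guarneri \cite{Gu11} interpreted as a measurement.

Barseghyan and Exner \cite{BE14, BE17} showed that the transition does not need a singular interaction. Up to a cut-off, their operator is
\begin{equation}\label{BE}
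-\Delta+\omega^2y^2-\lambda y^2V(xy)\quad\text{in } L^2(\R^2)
\end{equation}
with a compactly supported profile $V$. It is semibounded if the comparison operator $-\frac{\mathrm d^2}{\mathrm dx^2}+\omega^2-\lambda V(x)$ is nonnegative, and otherwise its spectrum is $\R$. A similar transition occurs for the potential $|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}$ \cite{BEKT16}. These papers treat straight channels in the plane with an explicit scaling. They use Weyl sequences, which do not determine the spectral type, and absolute continuity for regular channels is listed as an open problem in the survey \cite{Ex20}.

The examples raise a general question. Why should the loss of semiboundedness produce the \emph{whole} real line, and does it always produce absolutely continuous spectrum? We answer it for the operators
\begin{equation}\label{H}
H_\lambda=-\Delta+W_\lambda\,,\qquad W_\lambda=V_0-\lambda V\,,\qquad\lambda>0\,,
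\end{equation}
in $L^2(\R^d)$, $d\ge1$, where $V_0\ge0$ and $V$ are real polynomials of degree at most $D\ge1$. The only hypothesis is the quadratic form bound
\begin{equation}\label{FL}
H_\lambda\ge-C(1+|x|^2)\quad\text{on } C_0^\infty(\R^d)\,.
\end{equation}
It follows from the Faris--Lavine condition $W_\lambda\ge-C(1+|x|^2)$, which is used for self-adjointness in \cite{BE14}. Our main result, Theorem~\ref{th:main}, is the following.

\begin{quote}
\emph{For all but finitely many $\lambda$, the bound \eqref{FL} implies $\sigma_{\rm ac}(H_\lambda)=\sigma_{\rm ess}(H_\lambda)$. This set is $\R$ if $H_\lambda$ is unbounded from below, and otherwise it is empty or a half-line.}
\end{quote}

The channels of a polynomial can have any dimension. They can bend, branch and approach each other on many scales, and the transverse operator need not have an isolated ground state. An adiabatic separation of variables is therefore unavailable. We use instead the fact that, measured in local wavelengths, every large feature of an algebraic landscape expands as one moves to infinity. In Section~\ref{s:geom} we turn this into a vector field. In Section~\ref{s:super} we use the field to show that a fast outgoing particle cannot be turned back.

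Several ingredients have known ancestors. The local scale \eqref{m} and the use of limit polynomials come from the work of Fefferman and Phong \cite{Fe83} and of Helffer and Mohamed \cite{HM88}. The spectral type of polynomial operators was studied by L\'evy-Bruhl \cite{LB91} for potentials that are sums of squares, where no transition occurs. Our vector field plays the role of Graf's field in $N$-body scattering \cite{Gr90}, where the channels are linear subspaces. Its construction borrows from the theory of Lipschitz stratifications \cite{Pa94, HY18}, but we need a sharp one-sided bound on the derivative rather than a Lipschitz bound. Rescaled conjugate operators were used for repulsive potentials in \cite{BCHM05}, and monotone functions of a conjugate operator in \cite{HSS99}. The cut-off $\e^{-1/s}$ is a standard device in the propagation of singularities.

We do not exclude an additional singular spectrum, and we make no claim at the exceptional couplings. The results apply to \eqref{BE} with a polynomial profile, not with a compactly supported one.

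We write $r=\max(|x|,1)$ and $\hat x=x/|x|$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. Scalar products are antilinear in the first argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subcritical case}\label{s:sub}

The single comparison operator of \cite{BE14} has to be replaced by a family. Let $H=-\Delta+W$ with a real polynomial $W$ of degree at most $D$; we disregard the trivial case $W=0$. Put
\begin{equation}\label{m}
m(x)=\max_\alpha|\partial^\alpha W(x)|^{1/(|\alpha|+2)}\,,\qquad
Q_x=m(x)^{-2}\,W\big(x+\cdot/m(x)\big)\,.
\end{equation}
Then $\inf m>0$, the function $1/m$ is Lipschitz with a constant depending only on $d$, and the $Q_x$ lie in a compact set of nonzero polynomials. We call a polynomial $Q$ \emph{binding} if the form of $-\Delta+Q$ takes a negative value on $C_0^\infty$. This is an open condition.

For a closed ball $\mathcal B$ in the space of polynomials of degree at most $D$, consider $\sup\{m(x):|x|=R,\ Q_x\in\mathcal B\}$, with $\sup\emptyset=0$. It is a semialgebraic function of $(W,\mathcal B,R)$. Hence for large $R$ it vanishes or is asymptotic to $cR^q$, $c>0$, with $q$ from a finite set of nonnegative rationals depending only on $d$ and $D$. Let $a(W)$ be the largest $q$ that arises from a ball of binding polynomials, and $a(W)=0$ if there is none. If $a=a(W)>0$, then along some sequence $|x_n|=R_n\to\infty$ we have
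\begin{equation}\label{limit}
R_n^{-2a}\,W(x_n+R_n^{-a}\,\cdot)\to Q\quad\text{with } Q \text{ binding}.
\end{equation}

\begin{theorem}\label{th:coerc}
Let $\mu>1$ and $a=a(\mu W)$. Then for $u\in C_0^\infty$ we have
\begin{equation}\label{coerc}
\|\nabla u\|^2+\|mu\|^2\le C\langle u,Hu\rangle+C'\|r^au\|^2\,.
\end{equation}
\end{theorem}

\begin{proof}
In this proof $m$ and $Q_x$ refer to $W'=\mu W$; this changes $m$ by a bounded factor. We first show that for every $\epsilon>0$ there is $C_\epsilon$ with
\begin{equation}\label{q}
q(u):=\langle u,(-\Delta+W'+\epsilon m^2+C_\epsilon r^{2a})u\rangle\ge0\,.
\end{equation}
Let $m_\tau$ be the function \eqref{m} of $\tau W'$, $0<\tau<1$, so that $\tau^{1/2}m\le m_\tau\le\tau^{1/(D+2)}m$. We apply the IMS formula on balls $B(x,c/m_\tau(x))$, on each of which $m_\tau\asymp m_\tau(x)$. The localization error is $\OO(m_\tau^2)$ uniformly in $\tau$.

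Fix $\tau$. If $m(x)/r^a\to\infty$ along a sequence of centres, no limit of $Q_x$ is binding, by the definition of $a$. The rescaled balls have bounded radii, so $-\Delta+W'\ge-o(1)m(x)^2$ on the original balls. Thus $-\Delta+W'\ge-m_\tau(x)^2$ on all balls with $m(x)\ge K_\tau r^a$, for some $K_\tau$. On the other balls $|W'|\le C_\tau r^{2a}$. A small $\tau$ now gives \eqref{q}.

Put $\psi=W'/m^2$, so that $|\psi|\le1$ and $|\nabla\psi|\lesssim m$. We have $|W'|\gtrsim m^2$ on a fixed fraction of each ball $B(x,c/m(x))$. The Poincar\'e inequality therefore yields
$$
\|mu\|^2\lesssim\|\nabla u\|^2+\int\psi W'|u|^2\,\mathrm dx\,.
$$
Let $J^2=\|\nabla u\|^2+\|mu\|^2+C_\epsilon\|r^au\|^2$. Then $q(\psi u)\lesssim J^2$, and the Schwarz inequality for $q(\psi u,u)$ gives
$$
\int\psi W'|u|^2\,\mathrm dx\lesssim\big(q(u)^{1/2}+\|\nabla u\|\big)J+\epsilon\|mu\|^2+C_\epsilon\|r^au\|^2\,.
$$
The implicit constants do not depend on $\epsilon$. For small $\epsilon$ it follows that $\|mu\|^2\lesssim\|\nabla u\|^2+q(u)+C_\epsilon\|r^au\|^2$. Since
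$$
\mu\langle u,Hu\rangle=(\mu-1)\|\nabla u\|^2+q(u)-\epsilon\|mu\|^2-C_\epsilon\|r^au\|^2,
$$
a small enough $\epsilon$ proves \eqref{coerc}.
\end{proof}

We call $W$ \emph{non-critical} if $a(\mu W)=a(W)$ for some $\mu>1$. By \eqref{limit} and \eqref{coerc}, the operator $H$ is then bounded from below exactly when $a(W)=0$, and it satisfies \eqref{FL} exactly when $a(W)\le1$.

\begin{corollary}\label{c:finite}
The potential $W_\lambda$ in \eqref{H} is non-critical for all but finitely many $\lambda>0$. The number of exceptions is bounded in terms of $d$ and $D$. Every polynomial bounded from below is non-critical.
\end{corollary}

\begin{proof}
Let $\gamma(W)$ be the infimum of those $b\ge0$ for which $-\Delta+W\ge-Cr^{2b}$ with some $C$. By \eqref{limit} and \eqref{coerc},
\begin{equation}\label{gamma}
a(W)\le\gamma(W)\le a(\mu W)\quad\text{for all }\mu>1\,.
\end{equation}
This gives the last claim. For $\lambda<\lambda'$ the form $H_\lambda$ is a convex combination of $H_{\lambda'}$ and $-\Delta+V_0\ge0$, so $\gamma_\lambda:=\gamma(W_\lambda)$ is nondecreasing. From $W_\lambda/\mu\le W_{\lambda/\mu}$ and $\mu W_\lambda\ge W_{\mu\lambda}$ we get
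$$
\gamma_{\lambda/\mu}\le\gamma(W_\lambda/\mu)\le a(W_\lambda)\le a(\mu W_\lambda)\le\gamma(\mu W_\lambda)\le\gamma_{\mu\lambda}\,.
$$
Recall that $a(\cdot)$ has finite range. At a continuity point of $\gamma_\lambda$ the potential is therefore non-critical and $\gamma_\lambda=a(W_\lambda)$. This also bounds the number of jumps of $\gamma_\lambda$.
\end{proof}

\begin{corollary}\label{c:esa}
If \eqref{coerc} holds with $a\le1$, then $H$ is essentially self-adjoint on $C_0^\infty$.
\end{corollary}

\begin{proof}
Let $v$ and $(-\Delta+W)v$ belong to $L^2$. Applying \eqref{coerc} to $v$ cut off to an annulus, we find $\|\nabla v\|_{L^2(n<r<2n)}=o(n^a)$. Hence $\chi(\cdot/n)v\to v$ in the graph norm for a standard cut-off $\chi$, and it remains to mollify.
\end{proof}

We keep the symbol $H$ for the closure and put $k=r^a$. Let $\Gamma\ge0$ satisfy $|\nabla\Gamma|\lesssim k\Gamma$. Applied to $\Gamma u$, the bound \eqref{coerc} gives, for bounded $z\in\mathbb C$,
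\begin{equation}\label{weighted}
\|\Gamma\nabla u\|^2+\|m\Gamma u\|^2\le C\re\langle\Gamma^2u,(H-z)u\rangle+C'\|k\Gamma u\|^2\,.
\end{equation}
If $k\Gamma$ is bounded, this extends to all $u$ in the domain of $H$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supercritical case}\label{s:super}

We now come to the main result. Its proof also determines the essential spectrum in the subcritical case.

\begin{theorem}\label{th:main}
Let $W_\lambda$ be non-critical, which is true for all but finitely many $\lambda$, and assume \eqref{FL}. Then $H_\lambda$ is essentially self-adjoint on $C_0^\infty$, and one of the following holds.
\begin{itemize}
\item[\rm(a)] $H_\lambda$ is bounded from below, and $\sigma_{\rm ac}(H_\lambda)=\sigma_{\rm ess}(H_\lambda)$ is empty or a half-line $[\Sigma,\infty)$.
\item[\rm(b)] $H_\lambda$ is unbounded from below, and $\sigma_{\rm ac}(H_\lambda)=\R$.
\end{itemize}
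Moreover, every Borel subset of $\sigma_{\rm ess}(H_\lambda)$ of positive Lebesgue measure has a nonzero absolutely continuous spectral projection.
\end{theorem}

\begin{proof}
We drop the index $\lambda$ and put $a=a(W)\in[0,1]$, $k=r^a$ and
$$
M=1+\sum_\alpha k^{-2-|\alpha|}|\partial^\alpha W|\,.
$$
Thus $1/k$ is the local wavelength, and $M$ is large in the forbidden region. We use Theorem~\ref{th:field} below, whose proof is independent of this section. It provides $\varepsilon>0$, a smooth vector field $X$ and symmetric matrices $B(x)$ such that, for large $r$,
\begin{gather}
X=x+\OO(r^{1-\varepsilon})\,,\qquad|\partial^\alpha X|\lesssim(kr^{-\varepsilon})^{|\alpha|-1}\quad(|\alpha|\ge1)\,,\label{X1}\\
DX=B+\OO(r^{-\varepsilon})\,,\quad B\ge-a-\OO(r^{-\varepsilon})\,,\quad B\hat x=\hat x+\OO(r^{-\varepsilon})\,,\label{X2}\\
|X\cdot\nabla W-2aW|\lesssim r^{-\varepsilon}k^2M^2\,.\label{X3}
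\end{gather}

\medskip\noindent\emph{Step 1: reduction to a fixed energy.}
Let $P$ be the spectral projection of $H$ for a bounded interval. Interior elliptic estimates give $|u(x)|\lesssim r^C\|u\|$ on the range of $P$. Hence $r^{-N_0}P$ is Hilbert--Schmidt for some $N_0$ independent of the interval. By the Birman--\`Entina theorem \cite[Sec.~6.1]{Ya92}, the operator
$$
T(z)=r^{-N_0}(H-z)^{-1}r^{-N_0}
$$
then has a norm limit $T(E-i0)$ for almost every $E$. Its imaginary part vanishes almost everywhere on any set whose absolutely continuous spectral projection is zero.

Fix $E$ for which the limit exists; if $a=0$, assume also $E>\Sigma:=\inf\sigma_{\rm ess}(H)$. All claims follow once we prove
\begin{equation}\label{goal}
\im T(E-i0)\ne0\,.
\end{equation}

\medskip\noindent\emph{Step 2: choice of a channel.}
The polynomials $r^{-2a}(W-E)(x+r^{-a}\,\cdot)$ have a binding limit point $Q$ as $|x|\to\infty$. For $a>0$ this is \eqref{limit}. For $a=0$ we localize a singular Weyl sequence for $\Sigma$ by the IMS formula. This gives normalized functions with energy at most $E'<E$, supported in balls $B(x_n,K)$ with $K$ fixed and $|x_n|\to\infty$. By \eqref{coerc}, $m$ is bounded at some point of each ball. Thus $W(x_n+\cdot)$ has bounded coefficients, and we pass to a subsequence.

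By curve selection there are points $x_R$ with $|x_R|=R$, for all large $R$, and a unit vector $e$ such that
\begin{equation}\label{curve}
Q_R:=R^{-2a}(W-E)(x_R+R^{-a}\,\cdot)=Q+\OO(R^{-\varepsilon}),\quad\hat x_R=e+\OO(R^{-\varepsilon}).
\end{equation}
Here we have decreased $\varepsilon$ if necessary. We also assume $\varepsilon\le\frac12$, and $\varepsilon\le a$ if $a>0$. Evaluating \eqref{X3} within a bounded number of wavelengths from $x_R$ and letting $R\to\infty$, we find $e\cdot\nabla Q=0$. We use the coordinates $x=x_R+R^{-a}(se+y)$, $y\perp e$, in which $Q=Q(y)$.

The transverse operator $L=-\Delta_y+Q$ inherits from \eqref{coerc} the bound $\|\nabla u\|^2\le C\langle u,Lu\rangle+C'\|u\|^2$. It is essentially self-adjoint as in Corollary~\ref{c:esa}, and it has negative spectrum. It also has the Hilbert--Schmidt property of Step~1. That property implies that spectrally almost every energy has a generalized eigenfunction of polynomial growth \cite{PSW89}. So there are $\xi>0$ and such a function $\varphi_0\ne0$ with $L\varphi_0=-\xi^2\varphi_0$.

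By polynomial growth, the norms of $\varphi_0$ on the balls of radii $2\ell^4$ and $\ell^4/2$ are comparable along a sequence $\ell\to\infty$. Cutting off and using interior estimates, we obtain $\varphi$ supported in $|y|\le\ell^4$ with
\begin{equation}\label{phi}
\|\varphi\|=1\,,\qquad\|(L+\xi^2)\varphi\|\lesssim\ell^{-4}\,,\qquad\|\partial^\alpha\varphi\|\lesssim\ell^{4D|\alpha|}\,.
\end{equation}
(For $d=1$ we take $\varphi=1$.) Put $\kappa=\varepsilon/(200D)$ and define $R$ by $\ell=R^\kappa$. From now on $R$ is large, and constants do not depend on it.

\medskip\noindent\emph{Step 3: the conjugate operator.}
Let $t=r^{1+a}/(1+a)$ be the distance measured in wavelengths, and let $t_0$ be either $t(x_R)$ or $t(x_R)+3\ell^2$. Let $\chi=\chi_1(r/R)$, where $\chi_1$ is smooth and nondecreasing, vanishes exactly on $(-\infty,\frac14]$, and equals one on $[\frac12,\infty)$. With $p=-i\nabla$ define
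\begin{gather*}
\omega=t^{-1-\kappa/4}+\frac\xi\pi\,\frac{\ell}{\ell^2+(t-t_0)^2}\,,\qquad
c=\frac\xi2+\int_t^\infty\chi\,\omega\,\mathrm dt\,,\\
Y=\chi\,r^{-1-a}X\,,\qquad A=\tfrac12(Y\cdot p+p\cdot Y)-c\,.
\end{gather*}
On $r\le R/4$ the operator $A$ is a negative constant. Elsewhere
\begin{equation}\label{omega}
t^{-1}\lesssim\omega r^{\kappa/2}\,,\qquad\omega\lesssim r^{-\kappa}\,,\qquad|\partial_t^j\omega|\lesssim\omega r^{-j\kappa}\,.
\end{equation}

The group $\e^{isA}$ is the unitary transport by the flow $\Phi_s$ of $Y$, multiplied by a phase. The flow preserves $\{r>R/4\}$ and changes $t$ by $\OO(|s|)$. Hence it changes $r$, $\omega$ and, by Taylor's formula, $M$ by factors at most $C(1+|s|)^C$. Along an orbit we have
$$
\int|DY|\,\mathrm ds\lesssim\int\mathrm d\log(r\chi)\lesssim\log(2+|s|)\,.
$$
Here we use that $\chi^{-1/2}$ has a bounded derivative along the flow, because $\chi_1'\lesssim\chi_1^{1/2}$. All derivatives of $\Phi_s$ therefore grow polynomially in $s$. Put
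$$
\tn u_\varrho^2=\int_{r>R/4}\varrho\,\big(|\nabla u|^2+k^2|u|^2\big)\,\mathrm dx\,,
$$
where $\varrho$ is a product of real powers of $r$, $M$ and $\omega$. By Fourier inversion,
\begin{equation}\label{calc}
\tn{\theta(A)u}_\varrho\lesssim\|\theta\|_{H^n(\R)}\tn u_\varrho\quad\text{for some } n=n(\varrho)\,.
\end{equation}
The same holds for the weighted $L^2$ norms. If $\theta$ belongs to all $H^n(\R)$, then $\theta(A)$ preserves the Schwartz space.

Next we estimate the commutators $H_1=i[H,A]$ and $H_{j+1}=i[H_j,A]$, which are supported in $r\ge R/4$. We have $H_j=K_j+(-Y\cdot\nabla)^jW$, where
\begin{equation}\label{K1}
K_1=p\cdot(DY+DY^T)p-\tfrac12\Delta\operatorname{div}Y+2\re(\chi\omega k\,\hat x\cdot p)\,.
\end{equation}
Let $\mathcal D(\varrho)$ be the class of operators $\sum_{|\alpha|\le2}b_\alpha k^{2-|\alpha|}\partial^\alpha$ with $|\partial^\beta b_\alpha|\lesssim\varrho\,(kr^{-\kappa})^{|\beta|}$ for all $\beta$. Each term of a commutator with $A$ contains a differentiated coefficient. By \eqref{X1} and \eqref{omega}, commuting with $A$ thus maps $\mathcal D(\varrho)$ into $\mathcal D(\varrho r^{-\kappa})$, and
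\begin{equation}\label{Kj}
K_j\in\mathcal D\big((\omega+t^{-1})\,r^{-(j-1)\kappa}\big)\,.
\end{equation}
For the potential terms with $j\ge2$ we have two bounds,
\begin{equation}\label{Wj}
|(Y\cdot\nabla)^jW|\lesssim r^{-(j-D)\kappa}k^2M\,,\qquad
|(Y\cdot\nabla)^jW|\lesssim t^{-1}r^{-\varepsilon/2}k^2M^2\,.
\end{equation}
The first holds because at most $D$ derivatives can fall on $W$. For the second write
$$
Y\cdot\nabla W=\chi r^{-1-a}(2aW+W_1)\,,\qquad W_1=X\cdot\nabla W-2aW\,.
$$
All scaled derivatives $k^{-|\alpha|}\partial^\alpha W_1$ are $\OO(tk^2M)$. Interpolating with \eqref{X3} on balls of radius $1/k$ improves this to $\OO(r^{-\varepsilon/2}k^2M^2)$. Moreover, $Y\cdot\nabla(\chi r^{-1-a}W)$ and its scaled derivatives are $\OO(t^{-2}k^2M^2)$. This proves \eqref{Wj}.

\medskip\noindent\emph{Step 4: the propagation estimate.}
Let $f(s)=\e^{-1/s}$ for $s>0$ and $f(s)=0$ otherwise, and let $g=\sqrt{f'}$. Put $N=2N_0+D+8$ and
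$$
\NN(u)=\tn u_{\varrho_N}\,,\qquad\varrho_N=(r^{-1}M^{16/\varepsilon})^{2N}\,.
$$
We claim that for $z=E-i\eta$, $0<\eta\le1$, and $u$ in the domain of $H$,
\begin{equation}\label{prop}
\begin{split}
\|\omega^{1/2}k\,g(A)u\|^2\lesssim{}&|\langle u,f(A)(H-z)u\rangle|\\
&+R^{-2a}\|g(A)(H-z)u\|^2+\NN(u)^2\,.
\end{split}
\end{equation}
By the approximation in Corollary~\ref{c:esa} it suffices to take $u\in C_0^\infty$. Put $w=g(A)u$. We call a quantity \emph{negligible} if its modulus is at most $o(1)\tn w_\omega^2+C\NN(u)^2$ as $R\to\infty$.

Let $\mathcal G$ be the set of functions $g(s)P(1/s)$ with $P$ a polynomial. It is closed under differentiation, and $f^{(j)}\in g\,\mathcal G$ for $j\ge1$. We first show that
\begin{equation}\label{split}
\tn{\gamma(A)u}^2_{\omega r^{-\kappa/2}}\ \text{ is negligible for every }\gamma\in\mathcal G\,.
\end{equation}
This is clear for $\gamma=g$, so let $P(0)=0$. Take $\theta\in C_0^\infty$ equal to one near zero. On a dyadic shell $r\asymp\rho$ we use the splitting
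$$
\gamma(s)=\gamma(s)\theta(\rho^\delta s)+\gamma_\rho(s)g(s)\,,\qquad\gamma_\rho(s)=0\ \text{ for } s\le0\,.
$$
All Sobolev norms of the first term are $\OO(\rho^{-\infty})$. For small $\delta>0$ we have $\|\gamma_\rho\|_{H^n}\lesssim\rho^{\kappa/8}$ with $n=n(\omega)$. By \eqref{calc} the shell contributes at most $C\rho^{-1}\NN(u)^2+C\rho^{-\kappa/4}\tn w_\omega^2$. Summation over $\rho\gtrsim R$ proves \eqref{split}.

Let $\beta=C_1\omega+2a\chi r^{-1-a}$ with any fixed $C_1$. For $\gamma,\tilde\gamma\in\mathcal G$, the quantities
\begin{equation}\label{minor}
\langle\gamma(A)u,H_j\tilde\gamma(A)u\rangle\ \ (j\ge2)\,,\qquad
\langle\beta w,H_j\gamma(A)u\rangle\ \ (j\ge1)
\end{equation}
are negligible. For the parts $K_j$, and for the potential terms on $\{M\le r^{\varepsilon/8}\}$, this follows from \eqref{X3}, \eqref{omega}, \eqref{Kj}, \eqref{Wj} and \eqref{split}. On $\{M>r^{\varepsilon/8}\}$ we have $\varrho_N\ge r^{2N}$, so there the potential terms are $\OO(\NN(u)^2)$ by \eqref{calc}.

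Taylor's formula for $\e^{isA}H\e^{-isA}$ gives the usual expansion
$$
i[H,\theta(A)]=\sum_{1\le j<n}c_jH_j\,\theta^{(j)}(A)+\mathcal R_n\,,\qquad c_1=1\,.
$$
The remainder is an integral of operators $\e^{i(1-\tau)sA}H_n\e^{i\tau sA}$, $0\le\tau\le1$, against the Fourier transform of $\theta^{(n)}$. By \eqref{Kj} and \eqref{Wj} the coefficients of $H_n$ are $\OO(r^{C-n\kappa})$. For large $n$ such remainders therefore contribute $\OO(\NN(u)^2)$.

We take $\theta=f$, write $f^{(j)}=g\gamma_j$, and move the factor $g(A)$ to the left of $H_j$ by the same kind of expansion. We also expand $[H,g(A)]$. By \eqref{minor} we get, up to negligible terms,
\begin{equation}\label{expand}
\begin{split}
\langle u,i[H,f(A)]u\rangle&=\langle w,H_1w\rangle\,,\\
\langle\beta w,(H-z)w\rangle&=\langle\beta w,g(A)(H-z)u\rangle\,.
\end{split}
\end{equation}

It remains to bound $H_1$ from below. By \eqref{X1} and \eqref{X2},
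$$
DY=r^{-1-a}\Big(\chi\big(B-(1+a)\hat x\otimes\hat x\big)+r(\partial_r\chi)\,\hat x\otimes\hat x+\OO(r^{-\varepsilon})\Big).
$$
The symmetric part of this matrix is at least $-a\chi r^{-1-a}-\OO(t^{-1}r^{-\varepsilon})$. Here the sharp constant in \eqref{X2} matters, since it matches the constant in \eqref{X3}. Up to negligible terms, the first two terms of \eqref{K1} together with $-Y\cdot\nabla W$ thus contribute at least
$$
-2a\re\langle\chi r^{-1-a}w,(H-z)w\rangle\,.
$$
We could insert $z$ because $a|z|\lesssim k^2r^{-\varepsilon}$.

For the last term of \eqref{K1} put $w_1=\omega^{1/2}kw$. Since $\chi\hat x=kY+\OO(r^{-\varepsilon})$, it contributes $2\langle w_1,(A+c)w_1\rangle$ up to a negligible error. Take a smooth $\theta$ with values in $[0,1]$, equal to one for $s\le-\xi/4$ and to zero for $s\ge0$. Then $\theta(A)w=0$, so
$$
\|\theta(A)w_1\|=\|[\theta(A),\omega^{1/2}k]w\|\lesssim R^{-\kappa}\tn w_\omega\,.
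$$
We also have $\|Aw_1\|\lesssim\tn w_\omega$, $A\ge-\xi/4+A\theta(A)$ and $c\ge\xi/2$. Hence the contribution is at least $\frac\xi2\|w_1\|^2$, up to a negligible error.

Combining these bounds with \eqref{weighted} for $\Gamma=\omega^{1/2}$, we obtain, for a suitable $C_1$ and some $c'>0$,
$$
\langle w,H_1w\rangle\ge c'\tn w_\omega^2-\re\langle\beta w,(H-z)w\rangle-C\NN(u)^2\,.
$$
On the other hand, $f\ge0$ and $\im z<0$ imply
$$
\langle u,i[H,f(A)]u\rangle=2\im\langle f(A)u,Hu\rangle\le2|\langle u,f(A)(H-z)u\rangle|\,.
$$
Now \eqref{prop} follows from \eqref{expand}, the Schwarz inequality and $\beta^2\lesssim\omega$.

\medskip\noindent\emph{Step 5: a source that radiates.}
Take a real $\zeta\in C_0^\infty(1,5)$ equal to one on $[2,4]$ and put $\zeta_\ell(s)=\zeta(s/\ell^2)$. After the unitary change to the variables $(s,y)$, consider
$$
\psi=\zeta_\ell(s)\,\e^{i\xi s}\varphi(y)\,.
$$
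We have $(H-E)\psi=R^{2a}(\psi_1+\psi_2+\psi_3)$. Here $\psi_1$ and $\psi_2$ are the parts of $-(\zeta_\ell''+2i\xi\zeta_\ell')\e^{i\xi s}\varphi$ in $\{s\le2\ell^2\}$ and $\{s\ge4\ell^2\}$, and
$$
\psi_3=\zeta_\ell\,\e^{i\xi s}(L+\xi^2)\varphi+(Q_R-Q)\psi\,.
$$
By \eqref{curve} and \eqref{phi},
\begin{equation}\label{norms}
\|\psi_1\|+\|\psi_2\|\lesssim\ell^{-1}\,,\qquad\|\psi_3\|\lesssim\ell^{-3}\,,\qquad\im\langle\psi,\psi_1\rangle=-\xi\,.
\end{equation}

Let $v=R^{2a}(H-z)^{-1}\psi_1$. By the choice of $E$ we have $\|r^{-N_0}v\|\lesssim R^{N_0+2}$, uniformly in $\eta$. Apply \eqref{weighted} to $v$ with $\Gamma=r^{-N_0-1}\min(M,K)^{16N/\varepsilon}$. Where $M$ is large, so is $m/k$, and there the last term is absorbed by the left-hand side. Hence
$$
\|\Gamma\nabla v\|+\|k\Gamma v\|\lesssim\|r^{-N_0}v\|+R^2\|\Gamma\psi_1\|
$$
uniformly in $K$. On the support of $\psi_1$ we have $M\lesssim\ell^{4D}$, so $M^{16/\varepsilon}\lesssim R^{1/2}$. Letting $K\to\infty$ we find
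\begin{equation}\label{Nv}
\NN(v)\lesssim R^{-N+N_0+1}\big(R^{N_0+2}+R^{2+N/2}\big)\lesssim R^{-1}\,.
\end{equation}

The functions $\psi_j$ are sharply localized in the spectrum of $A$. On the support of $\psi$ we have $t=t(x_R)+s+o(1)$ and $\omega\gtrsim\ell^{-3}$. Suppose that $\pm(t-t_0)\ge\ell^2/2$ on the support of $\psi_j$. There $c=\xi\mp\xi/2+\OO(R^{-\kappa/4})$, so
$$
A\mp\xi/2=-i\partial_s-\xi+b\cdot\nabla_{s,y}+b_0\,,
$$
where $b=\OO(R^{-\varepsilon})$ and $b_0=\OO(R^{-\kappa/4})$ with all their derivatives. Moreover,
$$
\|(-i\partial_s-\xi)^n\partial_y^\alpha\psi_j\|\lesssim R^C\ell^{-2n+4D|\alpha|}
$$
with $C$ independent of $n$ and $\alpha$. Hence $\|(A\mp\xi/2)^n\psi_j\|\lesssim R^{C-n\kappa/4}$ for every $n$.

Let $\theta\in C_0^\infty$ equal one near $\pm\xi/2$ and have support in $\{\pm s>0\}$. Apply the $L^2$ version of \eqref{calc} to the function $(1-\theta(s))(s\mp\xi/2)^{-n}$. It shows that $(1-\theta(A))\psi_j=\OO(R^{-\infty})$ in every polynomially weighted $L^2$ norm, also after applying $f(A)$ or $g(A)$. For the lower sign this gives
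\begin{equation}\label{up}
\|r^{N_0}f(A)\psi_j\|+\|g(A)\psi_j\|=\OO(R^{-\infty})\,.
\end{equation}
For the upper sign $\theta/g$ and $f\theta/g$ belong to $C_0^\infty$. With $J=\|\omega^{1/2}kg(A)v\|$, another use of \eqref{calc} gives
\begin{equation}\label{down}
|\langle\psi_j,v\rangle|+|\langle f(A)\psi_j,v\rangle|\lesssim\ell^{3/2}R^{-a}\|\psi_j\|\,J+\OO(R^{-\infty})\,.
\end{equation}

First take $t_0=t(x_R)$, so that \eqref{down} applies to $\psi_1$ and $\psi_3$. Then \eqref{prop}, \eqref{norms} and \eqref{Nv} give $J\lesssim R^a\ell^{1/2}$, and hence $\langle\psi_3,v\rangle=\OO(\ell^{-1})$.

Next take $t_0=t(x_R)+3\ell^2$, so that \eqref{up} applies to $\psi_1$ and \eqref{down} to $\psi_2$. Now \eqref{prop} gives $J\lesssim R^{-1}$, and hence $\langle\psi_2,v\rangle=\OO(\ell^{1/2}R^{-1})$.

Both bounds are uniform in $\eta$. Finally,
$$
\langle\psi,\psi_1\rangle=R^{-2a}\langle\psi,(H-z)v\rangle=\langle\psi_1+\psi_2+\psi_3,v\rangle+i\eta R^{-2a}\langle\psi,v\rangle\,.
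$$
Fix a large $R$ from our sequence and let $\eta\to0$. The last term tends to zero, so \eqref{norms} gives $\lim\im\langle\psi_1,v\rangle\le-\xi/2$. This proves \eqref{goal}.
\end{proof}

For the polynomial version of \eqref{BE} no supercritical coupling is exceptional.

\begin{corollary}
Let the profile $V$ in \eqref{BE} be a polynomial bounded from above, and let $L=-\frac{\mathrm d^2}{\mathrm dx^2}+\omega^2-\lambda V(x)$. The operator \eqref{BE} is nonnegative if $L\ge0$. Otherwise its absolutely continuous spectrum is $\R$.
\end{corollary}

\begin{proof}
For fixed $y\ne0$ the part acting in $x$ is unitarily equivalent to $y^2L$, which gives the first claim. Suppose that $\inf\sigma(L)<0$, and let $W$ be the potential in \eqref{BE}. Along the $y$-axis, the rescalings \eqref{limit} with $a=1$ converge to the binding polynomial $\omega^2-\lambda V$. Hence $\gamma(W/\mu)\ge1$ for $\mu>1$ close to one. Also $\gamma(\mu W)\le1$, since $W\ge-Cr^2$. By \eqref{gamma} we have $a(W)=a(\mu W)=1$, and Theorem~\ref{th:main} applies.
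\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curved and multiple channels}\label{s:geom}

It remains to construct the vector field. In the channel of \eqref{BE} one can take $X=y\partial_y-x\partial_x$. In general the field has to follow all channels at once.

\begin{theorem}\label{th:field}
For every real polynomial $W$ and rational $a\in[0,1]$ there are $\varepsilon>0$, a smooth vector field $X$ and symmetric matrices $B(x)$ satisfying \eqref{X1}--\eqref{X3} for large $r$.
\end{theorem}

We need some preparation. Apart from $W$, $a$, $r$, $X$ and $B$, the notation of this section is its own. Put $h=r^{-a}$ and $F=h^2W$.

\emph{Definable} means globally subanalytic. This class contains the semialgebraic sets and functions. It is closed under projections and differentiation, and it admits decompositions into finitely many analytic cells. A \emph{list} is a finite set of definable functions, possibly defined piecewise. We refine cells so that on each of them a listed function is analytic and vanishes either nowhere or identically. In the latter case it is ignored.

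We use the preparation theorem of Parusi\'nski and of Lion and Rolin \cite{Pa94, LR97}, as stated in \cite[Sec.~2]{CM11}. Given finitely many definable sets and a list in the variables $(y,t)\in\R^n\times\R$, there is a compatible decomposition into graphs and bands over cells of $\R^n$ with the following property. On each band every listed function has the form
\begin{equation}\label{prep}
c(y)\tau^q\,U\big(c_1(y)\tau^{q_1},\dots,c_\nu(y)\tau^{q_\nu}\big)\,,\qquad\tau=|t-\theta(y)|>0\,.
\end{equation}
The functions $c,c_i,\theta$ are definable and analytic, and the exponents are rational. The arguments of $U$ are bounded, and $U$ is analytic and nonzero on the closure of their range. The centre $\theta$ is common to the list, and either $\theta\equiv0$ or $\frac12\le t/\theta\le2$.

The logarithmic $t$-derivative of \eqref{prep} is $\OO(1/\tau)$. Applying this in each variable we recover a known bound, cf.~\cite{HY18}. For any list on $\R^j$ there is a closed definable set $Z$ with $\dim Z<j$ such that, outside $Z$,
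\begin{equation}\label{grad}
|\nabla g|\lesssim|g|/\dist(\cdot,Z)\quad\text{for every listed } g\,.
\end{equation}

Let $R$ be a large parameter; later it will be comparable to $r$. A quantity is \emph{small} if it is $\OO(R^{-\delta})$ for some $\delta>0$, and $\approx$ denotes equality up to a small error. We use finitely many exponents $\delta$ and constants. Each depends on the data and the earlier ones, but not on $R$ or on the point considered.

A number $g>0$ with an attached real number $\beta$, its \emph{rate}, is called \emph{regular} if $|\beta|\le C$ and, for some $\delta>0$,
$$
g\ge R^{-\delta}\ \Rightarrow\ \beta\ge-R^{-\delta}\,,\qquad
g\le R^{\delta}\ \Rightarrow\ \beta\le R^{-\delta}\,.
$$
Thus large quantities do not shrink, tiny ones do not grow, and moderate ones are frozen. Rates of products and powers are computed as logarithmic derivatives. A tangent vector $v$ attaches to $|g|$ the rate $v(\log|g|)$. It is \emph{regular for a list} if this makes all listed functions regular. A finite family of numbers with bounded rates is \emph{ordered} if all their ratios are regular.

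Regularity is a convex condition on $\beta$. It survives taking powers, multiplying $g$ by a factor $\asymp1$, and a small change of $\beta$. If $g$ is bounded and regular, its derivative $\beta g$ is small.

\begin{lemma}\label{l:interp}
Let $g_1,\dots,g_n$ with rates $\beta_i$ be ordered. There are $\delta'>0$ and a smooth nondecreasing function $b(\rho)$, $\rho>0$, with $|b|+\rho|b'|+\rho^2|b''|\le C$, which on each interval $[R^{-\delta'}g_i,R^{\delta'}g_i]$ is constant and equal to $\beta_i+\OO(R^{-\delta'})$. The family stays ordered if we add any $\rho>0$ with the rate $b(\rho')$, where $\rho'\asymp\rho$.
\end{lemma}

\begin{proof}
Let $\delta$ be the exponent of the ordering and $\delta'=\delta/(4n)$. Consider the components of the union of the intervals $[\frac12R^{-\delta'}g_i,2R^{\delta'}g_i]$. To each assign the largest rate that occurs in it or to its left. For every $g_i$ in the component this value is within $R^{-\delta}$ of $\beta_i$. Extend these values to a nondecreasing step function and mollify it in $\log\rho$. The last claim follows from monotonicity.
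\end{proof}

\begin{lemma}\label{l:lift}
Let $\mathcal A$ be a definable set of points $(y,\rho,x)\in\R^n\times(0,\infty)\times\R^d$, equipped with a list. There are a cell decomposition of $\R^n$ and a list $G'$ on it with the following property. Let $(y,\rho,x)\in\mathcal A$ and let $v$ be tangent at $y$ to its cell. Suppose that $1$ with rate $0$, $\rho$ with a rate $b$, and the numbers $|g(y)|$, $g\in G'$, with the rates given by $v$, are ordered. Then $v$ lifts to a vector $(v,\dot\rho,\dot x)$ that is tangent to a cell of $\mathcal A$, is regular for the list of $\mathcal A$, and satisfies $\dot\rho/\rho\approx b$.
\end{lemma}

\begin{proof}
We eliminate the variables one at a time, $\rho$ being the last, and then lift in the opposite order. Consider one variable $t$. On a graph cell the lift is unique, and we put the restrictions of the listed functions on the base list.

On a band we use \eqref{prep}. Each monomial occurring there is either a function on the base or of the form $\pm(\tau/g)^q$ with a positive function $g$ on the base. We put all these base functions, the centre $\theta$, and all their ratios on the base list. Given a regular base vector, we choose the rate $\beta$ of $\tau$ by Lemma~\ref{l:interp}. This defines a lift for which all monomials are regular. The arguments of $U$ are bounded, so the rate of $U$ is small. Hence the functions \eqref{prep} are regular.

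For $t=\rho$ we must also match the rate $b$. On a graph cell we add the function defining the graph to the list, and its rate is then $\approx b$. On a band with $\theta\equiv0$ we choose $\beta=b$. On the other bands $\rho\asymp\theta$, so $b\approx\beta_\theta$, the rate of $\theta$. There
$$
|\dot\rho/\rho-\beta_\theta|=|\beta-\beta_\theta|\,\tau/\rho\,,
$$
which is small because $\tau/\theta$ is bounded and regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:field}]
\emph{Step 1: a stratification.}
By descending induction we construct closed definable sets $\R^d=S_d\supset\dots\supset S_0\ni0$ with $\dim S_j\le j$. Each $S_j^\circ=S_j\setminus S_{j-1}$, $j\ge1$, will be empty or a $j$-dimensional analytic manifold, and it will carry a list $G_j$. We start with $G_d=\{F\}$ and $S_{d-1}=Z\cup\{0\}$, where $Z$ is given by \eqref{grad} for $F$.

Suppose that $S_j$ and the lists $G_l$, $l>j$, are known. For each $l>j$ apply Lemma~\ref{l:lift} to the set
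\begin{equation}\label{pairs}
\{(y,\rho,x):\ y\in S_j,\ x\in S_l^\circ,\ \rho=|x-y|\}\,.
\end{equation}
Its list consists of $g(x)$ and $\rho/g(x)$ for $g\in G_l$, and of the components of $(x-y)/\rho$. These components are bounded, so every lift satisfies
\begin{equation}\label{lifted}
\dot x=v+b\,(x-y)+\OO(R^{-\delta}\rho)\,,\qquad\dot x\in T_xS_l^\circ\,.
\end{equation}
Let $G_j'$ consist of $h$ and all the resulting base lists. Take a common refinement of the cells, compatible with $S_j$. If $j=0$ we stop here.

For $j\ge1$ let $\pi:\R^d\to\R^j$ be any coordinate projection. Over each component of the complement of a closed definable set $Z_\pi\ni0$ with $\dim Z_\pi<j$, the set $S_j$ consists of finitely many disjoint analytic \emph{sheets} $y_i(u)=(u,\phi_i(u))$. Each sheet lies in one $j$-dimensional cell. We call \emph{scales} the functions
$$
1\,,\qquad|g\circ y_i|\ \ (g\in G_j')\,,\qquad|\phi_i-\phi_{i'}|\ \ (i\ne i')\,.
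$$
Let $G_\pi$ consist of the ratios of scales, the partial derivatives of the logarithms of scales, and the components of $D\phi_i$, of $\phi_i-\phi_{i'}$ and of $(\phi_i-\phi_{i'})/|\phi_i-\phi_{i'}|$. Enlarge $Z_\pi$ so that \eqref{grad} holds for $G_\pi$.

Every $j$-plane is a graph of uniformly bounded slope over some coordinate plane. Hence we can remove from $S_j$ a closed definable set $S_{j-1}\ni0$ of dimension less than $j$, so that the rest is a manifold with a locally constant choice of $\pi$ for which the slope is bounded and $\pi y\notin Z_\pi$. With this choice we put $G_j=\{g\circ\pi:g\in G_\pi\}$. Then
\begin{equation}\label{dist}
\dist(\pi y,Z_\pi)\gtrsim\dist(y,S_{j-1})\quad\text{for } y\in S_j^\circ\,.
\end{equation}
Indeed, lift a shortest segment from $\pi y$ to $Z_\pi$ to the sheet of $y$. The lift has bounded slope until it reaches $S_{j-1}$, and it does so at the latest at its endpoint.

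\medskip\noindent\emph{Step 2: the inductive statement.}
Put $\rho_j=h+\dist(\cdot,S_j)$. For $j=0,\dots,d-1$ we construct, for large $r$, a smooth field $X$ and a bounded smooth symmetric matrix function $B$ with the following properties, for some $\delta>0$.
\begin{itemize}
\item[(i)] We have $X=x+\OO(r^{1-\delta})$, $DX\approx B$, $B\ge-a-\OO(r^{-\delta})$, $B\hat x\approx\hat x$ and $|\nabla B|\lesssim(\rho_j+r^\delta h)^{-1}$.
\item[(ii)] If $x\in S_l^\circ$ with $l>j$, there is $v\in T_xS_l^\circ$, regular for $G_l$, such that $|X(x)-v|\lesssim r^{-\delta}\rho_j(x)$.
\item[(iii)] If moreover $\dist(x,S_j)\ge h$, then $v$ can be chosen together with a bounded number $b$ as follows. We have $Bn\approx bn$ for all unit normals $n$ to $S_l^\circ$ at $x$. When $\rho_j$ is given the rate $b$, all ratios $\rho_j/|g|$, $g\in G_l$, are regular.
\end{itemize}
For $j=0$ take $X=x$ and $B=I$. The set $S_0$ is finite, so $\rho_0\asymp r$. Properties (ii) and (iii) follow from Lemma~\ref{l:lift} and \eqref{lifted} with $y=0$, $v=0$ and $b=1$.

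Now let $X$ and $B$ satisfy (i)--(iii) at level $j-1$. We correct them near $S_j$.

\medskip\noindent\emph{Step 3: the geometry of a chart.}
Take $y_0\in S_j^\circ$ and put $R=|y_0|$, $u_0=\pi y_0$, $h=h(y_0)$ and $\ell=\dist(y_0,S_{j-1})$. Assume $\ell\ge h$. Let $v_0$ and $b_0$ be given by (ii) and (iii) at $y_0$. The scales $g(u_0)$, with the rates $\beta_g$ given by $\pi v_0$, and the number $\ell$, with the rate $b_0$, are ordered. Let $b(\cdot)$ and $\delta'\le\delta$ be given by Lemma~\ref{l:interp}. Since $v_0/R\approx\hat y_0$, the scale $h$ has rate $\approx-a$.

Put $\kappa=\delta'/4$ and $\sigma=R^{-\kappa}\ell$. We use only centres with $\ell\ge\frac12R^{2\kappa}h$. Consider the sheets over $\mathcal U=B(u_0,5\sigma)$ that meet $B(y_0,2\sigma)$. By \eqref{grad} and \eqref{dist}, each function of $G_\pi$ varies on $\mathcal U$ by a factor $\approx1$, and for these sheets
$$
|D(\phi_i-\phi_{i'})|\lesssim|\phi_i-\phi_{i'}|/\ell\,,\qquad|D^2\phi_i|\lesssim1/\ell\,.
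$$
Hence they stay within $\OO(\sigma)$ of $y_0$, and their tangent planes make a small angle with $T=T_{y_0}S_j^\circ$. Let $\Pi$ be the orthogonal projection onto $T^\perp$. By (i) and (iii), within $\OO(\sigma)$ of $y_0$ we have
\begin{equation}\label{B0}
DX\approx B\approx B(y_0)\,,\qquad B\Pi\approx\Pi B\approx b_0\Pi\,,\qquad\Pi\hat x\approx0\,.
\end{equation}

We next show that for every $u\in\mathcal U$ and every vector $\tau=\pi v_0+\OO(\sigma)$,
\begin{equation}\label{rates}
\tau\text{ is regular for }G_\pi\text{ at }u\,,\qquad\tau\cdot\nabla\log g(u)\approx\beta_g\ \text{ for all scales } g\,.
\end{equation}
By (ii) on the sheet of $y_0$, one such $\tau$ is regular at $u$. By \eqref{grad}, changing $\tau$ by $\OO(\sigma)$ changes the rates by $\OO(\sigma/\ell)$. This proves the first claim. For the second, note that the components of $\nabla\log g$ are $\OO(1/\ell)$ and belong to $G_\pi$, so they have bounded rates. Thus the gradient of $u\mapsto\tau\cdot\nabla\log g(u)$ is $\OO(1/\ell)$ on $\mathcal U$.

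Define $\nu_i(u)\in T^\perp$ by requiring that $v_i(u)=X(y_i(u))+\nu_i(u)$ be tangent to the $i$th sheet. By (ii) we have $|\nu_i|\lesssim R^{-\delta'}\ell$, so \eqref{rates} applies to $\tau_i=\pi v_i$. We claim that
\begin{equation}\label{nu}
D\nu_i\approx0\,,\qquad
\frac{\nu_i-\nu_{i'}}{|y_i-y_{i'}|}\approx(\beta_{ii'}-b_0)\,\frac{\Pi(y_i-y_{i'})}{|y_i-y_{i'}|}\,,
\end{equation}
where $\beta_{ii'}$ is the rate of the scale $|\phi_i-\phi_{i'}|$.

For the first relation write the tangency as $\Lambda_iv_i=0$ with $\Lambda_i=(-D\phi_i,I)$. Differentiation in a coordinate direction of $u$ gives
$$
\Lambda_i\,\partial\nu_i=(\tau_i\cdot\nabla)\partial\phi_i-\Lambda_i\,DX\,\partial y_i\,.
$$
The first term on the right is small because $\partial\phi_i$ is bounded and regular. The second is small by \eqref{B0}. Finally, $\Lambda_i$ is uniformly invertible on $T^\perp$.

For the second relation write
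$$
v_i-v_{i'}=Dy_i\,(\tau_i-\tau_{i'})+(\tau_{i'}\cdot\nabla)(y_i-y_{i'})\,.
$$
The direction of $y_i-y_{i'}$ is regular, so the last term is $\beta_{ii'}(y_i-y_{i'})$ up to a small multiple of $|y_i-y_{i'}|$. Now apply $\Pi$. Since $\Pi Dy_i\approx0$ and $|\tau_i-\tau_{i'}|\lesssim|y_i-y_{i'}|+|\nu_i-\nu_{i'}|$, the relation follows from \eqref{B0}.

\medskip\noindent\emph{Step 4: the correction for one sheet.}
For $x\in B(y_0,\sigma)$ put $z_i(x)=\Pi(x-y_i(\pi x))$. Then $Dz_i\approx\Pi$, and $|z_i|$ is comparable to the distance from the $i$th sheet. In particular $\rho_j\asymp h+\min_i|z_i|$. The function $b_+(\rho)=b(\max(\rho,h))$ is smooth, and it is constant and $\approx-a$ for $\rho\le R^{\delta'}h$. Define
\begin{align*}
Y_i(x)&=\nu_i(\pi x)+\big(b_+(|z_i|)-b_0\big)z_i\,,\\
B_i(x)&=\big(b_+(|z_i|)-b_0\big)\Pi+b_+'(|z_i|)\,z_i\otimes z_i/|z_i|\,.
\end{align*}
Then $DY_i\approx B_i$ and $B_i\hat x\approx0$. By \eqref{B0} and the monotonicity of $b_+$ we have $B+B_i\ge-a$ up to a small error. Since $b=b_0+\OO(R^{-\delta'})$ on $[R^{-\delta'}\ell,\ell]$, we also have
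\begin{equation}\label{size}
|Y_i|\lesssim R^{-\delta'}\ell=R^{-3\kappa}\sigma\,,\qquad|\nabla B_i|\lesssim(|z_i|+R^{\delta'}h)^{-1}\,.
\end{equation}

Call $i$ \emph{active} at $x$ if $h+|z_i|\le4(h+\min_{i'}|z_{i'}|)$. We check (ii) and (iii) at level $j$ for $X+Y_i$ and $B+B_i$, at a point $x\in S_l^\circ$ where $i$ is active.

Let $y=y_i(u)$ be a nearest point of the $i$th sheet and $\rho=|x-y|\lesssim\rho_j(x)$. Then $z_i/\rho\approx(x-y)/\rho$. The product $(b_+(\rho)-b(\rho))\rho$ is a small multiple of $h$. By \eqref{B0} and \eqref{nu}, up to a small multiple of $\rho_j(x)$ we therefore have
$$
X(x)+Y_i(x)=v_i(u)+b(\rho)(x-y)\,.
$$
By \eqref{rates} and Lemma~\ref{l:interp}, Lemma~\ref{l:lift} applies to the set \eqref{pairs} with the vector $v_i(u)$ and the rate $b(\rho)$. The resulting vector \eqref{lifted} proves (ii).

If $\dist(x,S_j)\ge h(x)$, then $\rho\asymp\rho_j(x)$ and $b_+=b$ near $\rho$. The same lift proves the assertion of (iii) about ratios, with the number $b(\rho)$. It remains to compute $(B+B_i)n$ for a unit normal $n$ to $S_l^\circ$. For this we vary the data of the lift in two ways and subtract the resulting tangent vectors.

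First add to $v_i(u)$ any vector of length $\rho$ tangent to the sheet. This is allowed by \eqref{rates}, since $\rho\lesssim\sigma$. It follows that $n$ is almost orthogonal to $T$, that is, $\Pi n\approx n$.

Next replace $b(\rho)$ by $b(s\rho)$ with $1\le s\le2$. This gives
$$
\big(b(s\rho)-b(\rho)\big)\,n\cdot(x-y)/\rho=\OO(R^{-\delta''})
$$
for some $\delta''>0$ independent of $s$. Taking $s=1+R^{-\delta''/2}$ and using $\rho^2|b''|\le C$, we get $b'(\rho)\,n\cdot z_i\approx0$. Together with \eqref{B0}, these two facts yield $(B+B_i)n\approx b(\rho)n$.

\medskip\noindent\emph{Step 5: gluing.}
If $i$ and $i'$ are both active at $x$, then $Y_i-Y_{i'}$ is a small multiple of $\rho_j$. To see this, note that $z_{i'}-z_i=\Pi(y_i-y_{i'})$ has length $\asymp|y_i-y_{i'}|$. If this length is at most $R^{-\delta'/2}\rho_j$, we use \eqref{nu} and the Lipschitz continuity of $z\mapsto b_+(|z|)z$. Otherwise $\max(|z_i|,h)$ and $\max(|z_{i'}|,h)$ are within a factor $R^{\delta'}$ of the scale $|\phi_i-\phi_{i'}|(u_0)$. Then $b_+(|z_i|)=b_+(|z_{i'}|)\approx\beta_{ii'}$, and the leading terms cancel by \eqref{nu}.

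The number of sheets is bounded. So there is a smooth partition of unity $\{w_i\}$ on the chart, with $w_i$ supported where $i$ is active and $|\nabla w_i|\lesssim1/\rho_j$. Put $Y=\sum w_iY_i$ and $\tilde B=\sum w_iB_i$. By the previous paragraph, $DY\approx\tilde B$. All active $B_i$ coincide where $\rho_j\le cR^{\delta'}h$, so $|\nabla\tilde B|\lesssim(\rho_j+R^{\delta'}h)^{-1}$.

Let $\Omega=\{\rho_j\le r^{-2\kappa}\rho_{j-1}\}$. For large $x\in\Omega$, a nearest point of $S_j$ is an admissible centre, and its distance from $x$ is a small multiple of $\sigma$. Intersecting charts have comparable radii. A Whitney covering therefore provides charts $B(y_\alpha,\sigma_\alpha)$ of bounded overlap and smooth functions $\chi_\alpha\ge0$ supported in them, with $|\nabla\chi_\alpha|\lesssim1/\sigma_\alpha$. Their sum is at most one, and it equals one on $\Omega$ for large $r$. Define
$$
X^{\rm new}=X+\sum_\alpha\chi_\alpha Y^{(\alpha)}\,,\qquad B^{\rm new}=B+\sum_\alpha\chi_\alpha\tilde B^{(\alpha)}\,.
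$$
The terms $Y^{(\alpha)}\otimes\nabla\chi_\alpha$ are small by \eqref{size}, and $\sigma_\alpha\gtrsim\rho_j+r^\kappa h$ on each chart. Hence (i) holds at level $j$.

At each point the new pair is a convex combination of the pairs checked in Step~4 and, outside $\Omega$, of the old pair. Outside $\Omega$ we have $r^{-2\kappa}\rho_{j-1}\le\rho_j\le\rho_{j-1}$, and $2\kappa$ is at most half of the old exponent $\delta$. So there the old pair also satisfies (ii) and (iii) at level $j$. Both conditions are convex, which completes the induction.

\medskip\noindent\emph{Step 6: conclusion.}
Take the field of level $d-1$ and a point $x\in S_d^\circ$. The vector $v$ in (ii) is regular for $F$, hence $|v\cdot\nabla F|\lesssim r^{-\delta}(1+F^2)$. By \eqref{grad} we have $\rho_{d-1}|\nabla F|\lesssim|F|+h|\nabla F|$. Therefore
\begin{equation}\label{XF}
|X\cdot\nabla F|\lesssim r^{-\delta}\big(1+F^2+h|\nabla F|\big)\,,
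\end{equation}
and by continuity this holds for all large $x$.

Put $\varepsilon=\min(\delta,1)/3$. Replace $X(x)$ by its average against an even smooth mollifier of radius $r^\varepsilon h$. By (i), $DX=B(x)+\OO(r^{-2\varepsilon})$ on the ball of averaging. The averaging thus changes $X$ by $\OO(r^{-\varepsilon}h)$, and the new field satisfies \eqref{X1} and \eqref{X2}. The bound \eqref{XF} survives with $\varepsilon$ in place of $\delta$. Since
$$
X\cdot\nabla F=h^2(X\cdot\nabla W-2aW)+\OO(r^{-\varepsilon})F
$$
and $|F|+h|\nabla F|\lesssim M$, we obtain \eqref{X3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
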